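\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ht}{\hat h}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\begin{document}

\begin{center}
\begin{Large}
Short vectors in Mordell--Weil lattices\\ in characteristic 2
\end{Large}

\vspace*{2ex}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{3ex}

\textbf{Introduction.}
For each $q=2^n$, Elkies \cite{E1} obtained a lattice of rank $2q$ from the
elliptic curve $y^2+y=x^3+t^{q+1}$. He proved that the minimal norm of its
narrow Mordell--Weil lattice is at least $2\lfloor(q+4)/6\rfloor$, which is
about $q/3$. In \cite{E3} he showed that this bound is attained for $n=6$
and counted the minimal vectors by computer. He then asked whether the
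bound is always attained, and whether the kissing numbers can be found
without such a search.

We study both questions for large $n$. We first show that the bound is
asymptotically sharp for almost all $n$. For each odd proper divisor $m$ of
$n$ we construct more than $2^{n^2/(2m)}$ vectors of norm $(1+2^{-m})q/3$.
We then show that the kissing numbers are subexponential in the rank. More
generally, for odd $d$ the curve $y^2+y=x^3+t^d$ has only $e^{o(d)}$ points
of height $O(d)$, although its rank can be as large as $2(d-1)$.

The usual packing arguments, as in \cite{HS,HV}, give bounds exponential in
the rank. Over a fixed finite field of constants such a bound is
subexponential in $d$, because the rank is then $O(d/\log d)$ \cite{Brumer}.
Our constant field is algebraically closed, so that saving is not available.
We use instead the fact that the height pairing is highly divisible by $2$
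on most of the lattice. The decomposition of cohomology behind this fact goes
back to the work of Gross \cite{Gross} and Dummigan \cite{D1,D2} on such
lattices and their Tate--\v Safarevi\v c groups. The use of
divisibility to count short vectors is close to an argument of Regev and
Stephens-Davidowitz \cite{RS2}.

These results fall short of a complete answer to either question. We do not
decide whether the bound is attained exactly, the exceptional $n$ include the
primes and the powers of $2$, and we bound the kissing numbers without
determining them.

\textbf{Statement of results.}

Let $k$ be an algebraic closure of $\F_2$, let $d\geqs3$ be odd, and let
$M_d$ be the group of $k(t)$-rational points of the elliptic curve
\begin{equation}\label{E}
y^2+y=x^3+t^d.
\end{equation}
Consider also the curves
\[
C:\ u^2+u=t^d,\qquad E_0:\ Y^2+Y=X^3 .
\]
The genus of $C$ is $(d-1)/2$. As in \cite{E1,E3}, a point $P=(x,y)$
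corresponds to the map
\[
f_P:C\to E_0,\qquad (t,u)\mapsto(x(t),\,y(t)+u),
\]
and this identifies $M_d$ with $\Hom(\Jac(C),E_0)$. Thus $M_d$ is a lattice
of rank $r\leqs2(d-1)$. Its norm is the canonical height
$\Ht(P)=\deg f_P=\deg x$. Let $\nu_d(B)$ be the number of $P\in M_d$ with
$\Ht(P)\leqs B$.

When $d=q+1$ with $q=2^n$, $n\geqs2$, we write $M$ for $M_d$; then $r=2q$
\cite{E1}. Let $M^0$ be the narrow Mordell--Weil lattice, which consists of
the points with nonsingular reduction everywhere. Let $\mu_n$ be its minimal
norm, so that $\mu_n>q/3$ by \cite[Thm.~1]{E1}. The letters $c_1,c_2$ denote
positive absolute constants.

\textbf{Theorem.}
{\em
i) Let $m<n$ be an odd divisor of $n$, and put $Q=2^m$. Then $M^0$ has at
least
\begin{equation}\label{count}
6qQ\prod_{j=2}^{n/m}(Q^j+1)\ >\ 2^{n^2/(2m)}
\end{equation}
vectors of norm $(q+q/Q)/3$. They are minimal vectors of a lattice that lies
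between $2M$ and $M$.

ii) For every $\epsilon>0$ we have
\[
q/3<\mu_n\leqs(1+\epsilon)\,q/3
\]
for all $n\leqs N$, except possibly the primes and $O_\epsilon(\log N)$ other
values. More precisely, $\mu_n\leqs(q+\sqrt q)/3$ if $n\equiv2\bmod4$, and
$\mu_n\leqs(1+2^{-\sqrt n})\,q/3$ if $n$ is odd and composite.

iii) For every odd $d\geqs3$ and every $B\geqs0$,
\[
\log\nu_d(B)\leqs c_1(d+B)\exp\bigl(-c_2(\log d)^{1/3}\bigr).
\]

iv) For $d=q+1$ and every $B\geqs0$,
\[
\nu_{q+1}(B)\leqs\tfrac32\exp\bigl(c_1Be^{-c_2\sqrt n}\bigr).
\]
The kissing numbers of $M$ and $M^0$ are at most
$\frac32\exp(c_1qe^{-c_2\sqrt n})$.

v) Let $I_d$ be the number of solutions of (\ref{E}) in polynomials $x,y$
with $x$ not a square. Then $I_d\leqs\nu_d((d-1)/2)=e^{o(d)}$, and
\[
2^{n^2/2}<I_{q+1}\leqs\tfrac32\exp\bigl(c_1qe^{-c_2\sqrt n}\bigr).
\]
}

Squares must be excluded in (v), because the isogeny
$(x,y)\mapsto(x^2,y^2+t^d)$ produces infinitely many polynomial solutions
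from any one of them.

\textbf{Proof of parts (i) and (ii): vectors of nearly minimal norm}

For odd $m$ the polynomial $t^{Q+1}$ is a cube, so (\ref{E}) with $d=Q+1$ has
the point $(t^{(Q+1)/3},0)$. We shall pull this point back along additive
polynomials. That the curves $u^2+u=tR(t)$, with $R$ additive, have quotients
of the same shape is due to van der Geer and van der Vlugt \cite{GV}.
Concei\c c\~ao \cite{Conceicao} has used additive substitutions to produce
many integral points on other isotrivial curves. We need a version that is
linear over $\F_Q$ and comes with a count.

For $f,g\in k[t]$ write $f\sim g$ if $f+g=z^2+z+\lambda t$ for some
$z\in k[t]$ and $\lambda\in k$. Then $z^Q\sim z$ for every $z$, and every
additive polynomial is equivalent to $0$. Hence the relation is preserved
when an additive polynomial is substituted for $t$.

\textbf{Lemma.} {\em Let $e\geqs2$ and $f=\sum_{i=1}^e r_it^{Q^i+1}$ with
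$r_e\neq0$. There are at least $(Q^e+1)(Q^{e-1}-1)$ elements $a\in k^*$ for
which
\[
f\sim\sum_{i=1}^{e-1}b_i\,w^{Q^i+1},\qquad w=(t/a)^Q+t/a,
\]
with $b_i\in k$ and $b_{e-1}\neq0$.}

To prove this, first take $a=1$. Expanding, and taking $Q$-th roots of two
of the four terms, we find for $i\geqs1$ that
\[
b\,(t^Q+t)^{Q^i+1}\sim
b\,t^{Q^{i+1}+1}+(b+b^{1/Q})\,t^{Q^i+1}+b^{1/Q}\,t^{Q^{i-1}+1}.
\]
For $i=1$ the last term is a multiple of $t^2$ and may be dropped. Put
$b_0=b_e=b_{e+1}=0$ and $\gamma_i=b_{i-1}+b_i$. It is then enough to solve
\[
r_i=\gamma_i+\gamma_{i+1}^{1/Q}\qquad(1\leqs i\leqs e).
\]
These equations give $\gamma_i=\sum_{j\geqs i}r_j^{Q^{i-j}}$. Suitable $b_i$
exist as soon as $\gamma_1+\dots+\gamma_e=0$, and then
$b_{e-1}=\gamma_e=r_e\neq0$.

For general $a$ we replace $r_j$ by $r_ja^{Q^j+1}$. Raised to the power
$Q^{e-1}$, the condition becomes
\[
\Phi(a):=\sum_{1\leqs i\leqs j\leqs e}
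\bigl(r_ja^{Q^j+1}\bigr)^{Q^{e-1+i-j}}=0.
\]
The term of highest degree has $i=j=e$ and degree $Q^{2e-1}+Q^{e-1}$. The
term of lowest degree is $r_ea^{Q^e+1}$, and it is the only one of odd
degree. So $\Phi'(a)=r_ea^{Q^e}$, and the nonzero roots of $\Phi$ are simple.
Their number is $Q^{2e-1}+Q^{e-1}-Q^e-1$, which proves the Lemma.

Now let $e=n/m$, and apply the Lemma $e-1$ times, starting from $f=t^{q+1}$.
There are at least $\prod_{j=2}^e(Q^j+1)(Q^{j-1}-1)$ sequences of choices.
Composing the substitutions and multiplying by a constant, we get from each
sequence a separable $\F_Q$-linear polynomial $L$ of degree $q/Q$ with
\begin{equation}\label{L}
L(t)^{Q+1}=t^{q+1}+\lambda t+z^2+z\qquad(\lambda\in k,\ z\in k[t]).
\end{equation}
The kernel $A$ of $L$ has dimension $e-1$ over $\F_Q$. The first choice of
$a$ is a nonzero element of $A$. The second is a nonzero element of the image
of $A$ under the first substitution, which has dimension $e-2$, and so on.
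Thus a given $A$ arises from at most $\prod_{j=2}^e(Q^{j-1}-1)$ sequences,
and at least $\prod_{j=2}^e(Q^j+1)$ different kernels occur. Fix one $L$ for
each of them.

We remove the linear term of (\ref{L}) by a translation. Modulo polynomials
of the form $z^2+z$, which include the constants,
\[
L(t+\beta)^{Q+1}\equiv t^{q+1}+(\beta^q+\beta^{1/q}+\lambda)\,t.
\]
The coefficient of $t$ vanishes for $q^2$ values of $\beta$. For each of
these, and each cube root of unity $\omega$, the polynomial
\begin{equation}\label{x}
x=\omega\,L(t+\beta)^{(Q+1)/3}
\end{equation}
is the $x$-coordinate of two polynomial points of $M$, of norm $(q+q/Q)/3$.
The set of roots of $x$ is the coset $\beta+A$, and at least $q^2/|A|=qQ$
cosets of each $A$ occur. This gives the count (\ref{count}).

To see that these points lie in $M^0$, put $\chi=\lfloor(q+4)/6\rfloor$ and
$s=1/t$. The only place of bad reduction is $s=0$. In the coordinates
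$\xi=s^{2\chi}x$, $\eta=s^{3\chi}y$ the curve is
\[
\eta^2+s^{3\chi}\eta=\xi^3+s^{6\chi-q-1}.
\]
The last exponent is $1$ for even $n$ and $3$ for odd $n$. So this model is
minimal, of type II or I$_0^*$, and its reduction is singular only at
$\xi=\eta=0$. We have $q/Q\geqs2$, and $q/Q\geqs4$ if $n$ is odd. Hence the
polynomial (\ref{x}) has degree at least $2\chi$, and $\xi$ does not vanish
at $s=0$, as required.

For the last assertion of (i) we need a fact that holds for all odd $d$.
Write $\deg_\infty$ for the order of the pole at $t=\infty$. Differentiating
(\ref{E}) gives
\begin{equation}\label{der}
x^2x'=t^{d-1}+y'.
\end{equation}
If $\deg_\infty x<2d/3$, then $\deg_\infty y<d$ by (\ref{E}), and so
$\deg_\infty y'<d-1$. Therefore every nonzero point satisfies
\begin{equation}\label{alt}
\deg_\infty x\geqs2d/3\qquad\text{or}\qquad
2\deg_\infty x+\deg_\infty x'=d-1.
\end{equation}
The map $P\mapsto x'$ is additive, because $x'\,dt$ is the pullback under
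$f_P$ of the invariant differential $dX$. So the condition
\[
\deg_\infty x'\leqs(q-2q/Q)/3
\]
defines a sublattice of $M$ containing $2M$. It contains the points
(\ref{x}), since $L'$ is constant. By (\ref{alt}) and the inequality
$\deg x\geqs\deg_\infty x$, its nonzero vectors have norm at least
$(q+q/Q)/3$. This completes the proof of (i).

For (ii), take $m$ to be the largest odd proper divisor of $n$. If $n$ is
even, $m$ is its odd part. If $n$ is odd and composite, then
$m\geqs\sqrt n$. This gives the two explicit bounds. It also shows that, for
fixed $m_0$, only $O(\log N)$ composite numbers $n\leqs N$ have $m<m_0$.
Choosing $2^{-m_0}\leqs\epsilon$ finishes the proof.

\textbf{Parts (iii) through (v): divisibility of the height and the number
of short vectors}

Let $W$ be the ring of Witt vectors of $k$, and let
$H=H^1_{\rm cris}(C/W)$. This is a free $W$-module of rank $d-1$, with cup
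product $(\cdot,\cdot)$ and semilinear Frobenius $F$. We use the standard
facts that $2H\subseteq FH$, that $H/2H$ is the de Rham cohomology of $C$,
and that the kernel of $F$ on $H/2H$ is the space of holomorphic
differentials \cite{Oda,Illusie}.

The $d$-th roots of unity act on $C$ by $t\mapsto\zeta t$. For $j\in\Z/d\Z$
let $H_j$ be the submodule on which each $\zeta$ acts by the Teichm\"uller
lift of $\zeta^j$. The holomorphic differentials have the basis
$t^{j-1}\,dt$, $0<j<d/2$, and the quotient of $H/2H$ by their span is dual to
that span. So $H=\bigoplus_{j\neq0}H_j$, each summand has rank $1$, and
$(H_i,H_j)=0$ unless $i+j=0$. Writing $\{\cdot\}$ for the fractional part, we
have
\[
FH_j=2H_{2j}\ \text{ if }\{j/d\}<1/2,\qquad
FH_j=H_{2j}\ \text{ otherwise}.
\]
Consequently
\begin{equation}\label{F2}
F^2H_j=2^{1+\delta(j)}H_{4j},
\end{equation}
where $\delta(j)=1,0,0,-1$ according as the first base-$4$ digit of $\{j/d\}$
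is $0,1,2,3$. Note that $\delta(-j)=-\delta(j)$. Define a walk and its range
by
\[
S_l(j)=\sum_{i=0}^{l-1}\delta(4^ij),\qquad
R(j)=\sup_{l\geqs0}S_l(j)-\inf_{l\geqs0}S_l(j).
\]
The walk is either periodic or unbounded, so $R(4j)=R(j)=R(-j)$, the value
$\infty$ being allowed. For an integer $h\geqs1$ let $N_h$ be the number of
nonzero $j$ with $R(j)<h$.

The curve $E_0$ has three points over $\F_2$, so $F^2=-2$ on
$H^1_{\rm cris}(E_0/\Z_2)$. Choose a basis $e_1,e_2$ of this module with
$(e_1,e_2)=1$. For $P\in M_d$ put $v=f_P^*e_1$ and $w=f_P^*e_2$, with
components $v_j,w_j\in H_j$. These depend additively on $P$, and
\begin{equation}\label{height}
F^2v=-2v,\qquad F^2w=-2w,\qquad \Ht(P)=(v,w)=\sum_j(v_j,w_{-j}).
\end{equation}
The last formula holds because $f_P^*$ multiplies the cup product by
$\deg f_P$. All of this extends to $P\in M_d\otimes\Z_2$.

Let $\operatorname{ord}$ denote the $2$-adic valuation on each $H_j$. By
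(\ref{F2}) and (\ref{height}),
$\operatorname{ord}v_{4j}=\operatorname{ord}v_j+\delta(j)$, and likewise for
$w$. All these valuations are nonnegative. Hence
\[
\operatorname{ord}v_j\geqs-\inf_lS_l(j),\qquad
\operatorname{ord}w_{-j}\geqs\sup_lS_l(j).
\]
So if $R(j)\geqs h$, then $(v_j,w_{-j})$ is divisible by $2^h$. This remains
true when $v$ and $w$ come from two different points.

Let $K_h\subseteq M_d\otimes\Z_2$ be the kernel of the map
\[
P\mapsto(v_j,w_j)_{R(j)<h}.
\]
The projections of $v$ and $w$ to $\bigoplus_{R(j)<h}H_j$ are fixed by
$-F^2/2$. This operator is semilinear for an automorphism of $W[1/2]$ whose
fixed field is quadratic over $\Q_2$. Fixed vectors that are independent over
that field are independent over $W[1/2]$, so they span a $\Q_2$-space of
dimension at most $2N_h$. Thus $K_h$ is a direct summand of corank at most
$4N_h$. Put $b(P,P')=\Ht(P+P')-\Ht(P)-\Ht(P')$. The preceding paragraph and
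(\ref{height}) show that
\begin{equation}\label{div}
\Ht(P)\equiv b(P,P')\equiv0\pmod{2^h}
\qquad(P\in K_h,\ P'\in M_d\otimes\Z_2).
\end{equation}

Next we show that $N_h$ is small. Let $\ell=\lfloor\log_4d\rfloor$. Any given
string of $\ell$ digits begins the base-$4$ expansion of $\{j/d\}$ for at
most $d/4^\ell+1\leqs2d/4^\ell$ values of $j$. For uniformly random digits,
the sum of $a$ consecutive steps is a centered binomial variable with $2a$
trials, so it takes no value with probability above $1/\sqrt{\pi a}$. If
$R(j)<h$, each such sum has absolute value less than $h$. Cutting the string
into blocks of length $a$, we obtain
\begin{equation}\label{Nh}
N_h\leqs2d\left(\frac{2h}{\sqrt{\pi a}}\right)^{\lfloor\ell/a\rfloor}
\qquad(a=1,2,3,\ldots).
\end{equation}

We can now prove (iii). The lattice
\[
\Lambda=M_d\cap\bigl(K_h+2^h(M_d\otimes\Z_2)\bigr)
\]
has index at most $2^{4hN_h}$ in $M_d$, and by (\ref{div}) all its norms are
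divisible by $2^h$. Let $T$ be the set of points of height at most $B$ in one
coset of $\Lambda$, regarded as a subset of $\R^r$. The squared distances
between distinct points of $T$ are among the numbers $2^hi$ with
$1\leqs i\leqs J$, where $J=\lfloor4B/2^h\rfloor$. For $P\in T$ consider the
function
\[
z\mapsto\prod_{i=1}^J\bigl(|z-P|^2-2^hi\bigr).
\]
It vanishes at every point of $T$ other than $P$, and not at $P$. So these
functions are linearly independent. They are polynomials of degree at most
$J$ in $z_1,\dots,z_r$ and $|z|^2$. Therefore, as in the classical bound for
sets with few distances \cite{LRS},
\[
|T|\leqs\binom{r+1+J}{J}\leqs\theta^{-J}(1-\theta)^{-r-2}
\qquad(0<\theta<1).
\]
Take $\theta=2^{-h}$, recall that $r+2\leqs2d$, and sum over the cosets of
$\Lambda$. This gives
\[
\log\nu_d(B)\leqs4hN_h+4(hB+d)\,2^{-h}.
\]
By (\ref{Nh}) with $a=4h^2$ we have
$N_h\leqs2d\,\pi^{-\lfloor\ell/(4h^2)\rfloor/2}$. The choice
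$h=\lceil(\log d)^{1/3}\rceil$ now yields (iii).

For (iv) let $d=q+1$, so that $r=2q$ and $\ell=\lfloor n/2\rfloor$. Let
$\Delta$ be the discriminant of $M$. The integral form $b$ has determinant
$2^r\Delta$. Put $h=\lfloor\sqrt\ell/14\rfloor$. If $h\geqs1$, then
(\ref{Nh}) with $a=\ell$ gives
\[
N_h\leqs 6qh/\sqrt{\pi\ell}\leqs q/4.
\]
So $K_h$ has rank at least $r/2$, and (\ref{div}) shows that $2^{hr/2}$
divides $2^r\Delta$. This last statement is trivially true for $h=0$. Hence
\begin{equation}\label{disc}
\Delta^{1/r}\geqs2^{h/2-1}.
\end{equation}

The automorphisms of $M$ extend this bound to all sublattices. An
extraspecial group of order $2q^2$ acts on $C$, fixing the point at infinity,
and its center is generated by the hyperelliptic involution \cite{GV,E1}.
That involution acts by $-1$ on the $q$-dimensional space
$H^1(C,\overline{\Q}_3)$, which is therefore irreducible. In the same way the
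quaternion group acts irreducibly on $H^1(E_0,\overline{\Q}_3)$. By comparing
dimensions, $M\otimes\overline{\Q}_3$ is the whole space of linear maps
between these two spaces. So the product of the two groups acts irreducibly
on it, through isometries of $M$.

Among the nonzero sublattices $M'$ that minimize
$(\operatorname{disc}M')^{1/\operatorname{rank}M'}$ there is a unique largest
one \cite{Grayson}. It is primitive and is preserved by every isometry, so it
is $M$ itself. Thus, after dividing the norm by $\Delta^{1/r}$, every
sublattice of $M$ has discriminant at least $1$.

The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS1}
states that any lattice of rank $r$ with this property satisfies
\[
\sum_z\exp\bigl(-100\pi(\log r+2)^2\,|z|^2\bigr)\leqs3/2,
\]
the sum being over all lattice vectors. Keeping only the points of height at
most $B$, we get
\[
\nu_{q+1}(B)\leqs\tfrac32\exp\bigl(100\pi(\log r+2)^2\,B\,\Delta^{-1/r}\bigr).
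\]
Since $\log r=O(n)$, this and (\ref{disc}) give the first claim of (iv). Part
(i) with $m=1$ shows that $M$ and $M^0$ have minimal norm at most $q/2$, and
the bound on their kissing numbers follows.

Finally let $(x,y)$ be a polynomial solution of (\ref{E}) with $x$ not a
square, so that $x'\neq0$. If $\deg x\geqs2d/3$, then
$\deg y=\frac32\deg x$, and the right side of (\ref{der}) has degree less
than $2\deg x$. This is impossible. So the second alternative of (\ref{alt})
holds, and $\deg x\leqs(d-1)/2$. The upper bounds in (v) now follow from
(iii) and (iv). The lower bound is the case $m=1$ of (\ref{count}), because
the polynomials (\ref{x}) are then separable.~~$\Box$

\textbf{Remarks and questions.}
For $m=1$ and $n=2,3$, the left side of (\ref{count}) is $240$ and $4320$.
These are the kissing numbers of $E_8$ and of the Barnes--Wall lattice of
rank $16$. For $n=6$ and $m=3$ the construction gives norm $24$, the next
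even value after the minimal norm $22$ found in \cite{E3}.

When $n$ is odd, the full lattice $M$ has minimal norm exactly $(q+1)/3$.
Indeed $x=t^{(q+1)/3}$ attains this value, and (\ref{alt}) together with
$\deg_\infty x'<\deg_\infty x$ shows that nothing smaller occurs. That point
is not in $M^0$. When $n$ is prime our construction gives only
$\mu_n\leqs q/2$. Does $\mu_n/q$ tend to $1/3$ along the primes, or along the
powers of $2$?

There are lattices of rank $r$ whose kissing number is exponential in
$\sqrt r$ \cite{LK,BHLS}. Part (iv) shows that the lattices of \cite{E1}
cannot have kissing number exponential in $r$, but it leaves a wide gap, as
does (v). Is $\log I_{q+1}$ bounded by a power of $n$? And does (iii) remain
true when $t^d$ is replaced by an arbitrary polynomial of degree $d$? Our
proof needs the roots of unity to split $H$ into pieces of rank $1$.

\end{document}
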